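\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{A short proof of the classification of exceptional domestic automorphisms of finite generalised polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An automorphism of a generalised polygon is exceptional domestic if some point and some line are sent to opposites, but no chamber is. Parkinson, Temmermans and Van Maldeghem showed that the finite thick polygons admit exactly six such automorphisms, up to duality and conjugation. We give a shorter proof which uses neither a computer nor character tables. It is based on the cycles along which a collineation acts by translation, and on the distances from fixed elements to these cycles.
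\end{abstract}

\section{Introduction}

A nontrivial automorphism of a thick spherical building sends some simplex to an opposite simplex (see \cite{AB}), but this simplex cannot always be taken to be a chamber. Automorphisms sending no chamber to an opposite are called \emph{domestic}. In a generalised polygon the usual reason for domesticity is that no point, or no line, is sent to an opposite. The other domestic automorphisms are called \emph{exceptional}.

Temmermans, Thas and Van Maldeghem \cite{TTM} determined the exceptional domestic collineations of generalised quadrangles. Parkinson, Temmermans and Van Maldeghem \cite{PTM} then completed the classification for all finite thick polygons. Later work, such as \cite{PVM}, quotes their result, and we know of no other proof. The hardest case in \cite{PTM} is that of octagons. Six pairs of parameters survive a first count there, and they are eliminated by a long analysis of fixed trees involving computer algebra and computer searches. Existence and uniqueness for hexagons is obtained from character tables.

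We reprove the whole classification. Two observations are responsible for the simplification. The first is that an exceptional domestic collineation forces the second eigenvalue of the polygon to be large, which leaves only two pairs of parameters for octagons. The second concerns the \emph{axes} of the collineation, that is, the cycles along which it acts as a short translation. The distance from a fixed element is a periodic function along each axis. Inspecting one period attaches to the axis a set of fixed elements, its \emph{sources}, and this set obeys a rigid local rule (Proposition~\ref{prop:sources}). The rule leads directly to the fixed structures for quadrangles and hexagons. For octagons it is supplemented by one counting identity and one congruence. The examples are constructed explicitly. In the hexagons they are products of two root elations.

Several ingredients come from \cite[\S5--\S8]{PTM} and are proved again here: the local behaviour of displacement (Lemma~\ref{lem:local}), Lemma~\ref{lem:T}(1), the coprimality argument when nothing is fixed, and the idea of counting outwards from a fixed element. The congruence in Proposition~\ref{prop:cong} is an instance of Benson's method \cite{Ben}, which is also used in \cite{PTM}. Axes are borrowed from the theory of groups acting on trees \cite{Ser}, and the eigenvalue bound uses a standard interlacing argument \cite{Hae}.

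Section~\ref{sec:defs} states the theorem and the standard facts that we assume, and Section~\ref{sec:planes} treats projective planes. Axes and sources are introduced in Section~\ref{sec:general}, and applied to quadrangles, hexagons and octagons in Sections~\ref{sec:quad}, \ref{sec:hex} and~\ref{sec:oct}. The two eigenvalue arguments are in Appendix~\ref{app}.

\section{Definitions and statement of results}\label{sec:defs}

\subsection{Definitions}

We regard a \emph{generalised $n$-gon} $\Gamma$ as a bipartite graph of diameter $n$ and girth $2n$. Its vertices, or \emph{elements}, are the points and the lines, and its edges are the \emph{chambers}. Throughout, $\Gamma$ is finite and thick with \emph{parameters} $(s,t)$: lines have $s+1$ neighbours, points have $t+1$ neighbours, and $s,t\geq2$. Interchanging points with lines, and $s$ with $t$, gives the \emph{dual} of a polygon or of a statement.

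A \emph{path} is a walk without backtracking. Paths of length at most $n$ are geodesics, and a geodesic of length less than $n$ is determined by its ends. Elements at distance $n$ are \emph{opposite}. If $x$ and $y$ are opposite then each neighbour of $x$ lies on exactly one geodesic from $x$ to $y$, and this matches the neighbours of $x$ with those of $y$. Each path of length $n+1$ lies in a unique $2n$-cycle, called an \emph{apartment}.

An automorphism $\theta$ is a \emph{collineation} if it preserves the set of points, and a \emph{duality} otherwise. The \emph{displacement} of an element $x$ is $\delta(x)=d(x,x^\theta)$. We write $O$ for the set of elements of displacement $n$, and $T$ for the subgraph of fixed elements.

\begin{defn}
The automorphism $\theta$ is \emph{exceptional domestic} if $O$ contains a point and a line, but contains no chamber.
\end{defn}

We use the following standard facts.
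\begin{itemize}
\item[(F1)] We have $n\in\{2,3,4,6,8\}$, and $s=t$ if $n=3$. If $n=4$ then $s\leq t^2$ and $s+t$ divides $st(s+1)(t+1)$. If $n=6$ then $s\leq t^3$ and $st$ is a square. If $n=8$ then $s\leq t^2$ and $2st$ is a square \cite{FH,HR,Hig}.
\item[(F2)] If $n=2m$ and $N$ is the point-line incidence matrix, then the largest eigenvalue of $NN^{\mathsf T}$ is simple and the next is $s+t+2\sqrt{st}\cos(\pi/m)$ \cite{FH}, \cite[\S6.5]{BCN}.
\item[(F3)] For a collineation, $T$ is a possibly empty set of mutually opposite elements, or a tree of diameter at most $n$, or a possibly non-thick generalised $n$-gon. A collineation fixing an apartment elementwise, and all neighbours of two adjacent elements of that apartment, is trivial \cite[\S4.4]{VM}.
\item[(F4)] Up to duality there is just one quadrangle with each of the parameters $(2,2)$, $(4,2)$, $(3,5)$ \cite[Chapters~5 and~6]{PT}, and just one hexagon with each of the parameters $(2,2)$, $(8,2)$ \cite{CT}. Those with $t=2$ are classical, and their collineation groups are transitive on point-line-point paths.
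\end{itemize}
The usual models of the five polygons in (F4) are recalled where they are needed.

\subsection{Statement of results}

The following theorem is \cite[Corollary~2.11]{PTM}. The assumption $s\geq t$ only fixes a choice of duality.

\begin{thm}\label{thm:main}
A finite thick generalised $n$-gon with parameters $s\geq t$ admits an exceptional domestic automorphism $\theta$ precisely in the following cases. In each case $\theta$ is unique up to conjugation.
\begin{enumerate}
\item $n=3$ and $(s,t)=(2,2)$. Here $\theta$ is a duality of order $8$.
\item $n=4$ and $(s,t)\in\{(2,2),(4,2),(5,3)\}$. Here $\theta$ is a collineation of order $4$. If $t=3$ then $T$ is empty. If $t=2$ then $T$ consists of a line $L$ and $s-1$ of its points.
\item $n=6$ and $(s,t)\in\{(2,2),(8,2)\}$. Here $\theta$ is a collineation of order $4$, and $T$ consists of a line $L$, all points of $L$, and all lines through $s-1$ of these points.
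\end{enumerate}
\end{thm}

In a digon every point is adjacent to every line, so there are no examples with $n=2$. By parity, $O$ is empty for collineations when $n$ is odd and for dualities when $n$ is even. It remains to consider dualities of projective planes, and collineations of quadrangles, hexagons and octagons.

\section{Domesticity in projective planes}\label{sec:planes}

\begin{prop}
Theorem~\ref{thm:main} holds for $n=3$.
\end{prop}

\begin{proof}
Let $\theta$ be an exceptional domestic duality. The elements outside $O$ are the \emph{absolute} ones, those incident with their images. If $x$ is an absolute point on an absolute line $M$, then both $x$ and $M^\theta$ lie on both $M$ and $x^\theta$. So $x$ is $M^\theta$ or $M^{\theta^{-1}}$. Thus an absolute element has at most two absolute neighbours.

Let $p\in O$ be a point. All lines through $p$ are absolute, so there are at most $2(s+1)$ absolute points. Suppose that $s\geq3$. Each point of a line in $O$ lies on at least two lines in $O$, so $O$ contains three lines. These cover at least $3s>2(s+1)$ points, all absolute, a contradiction. Hence $s=2$.

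Put $L=p^\theta$ and $p'=L^\theta$, so that $p$ and $p'$ are not on $L$. Each line $M$ through $p$ is absolute, so $M^\theta=M\cap L$. A collineation of the Fano plane fixing $L$ and the three lines through $p$ is trivial. Hence the triple $(p,L,p')$ determines $\theta$. If $p'=p$ then $\theta^2=1$ for the same reason, so the only absolute points are those of $L$. Then $O$ contains four points and four lines, and hence a chamber. So $p'\neq p$. The collineation group is transitive on such triples, which proves uniqueness.

For existence, take the graph with vertices $i$ ($i\in\mathbb Z_8$), $o_i$ ($i\in\mathbb Z_4$) and $u_i$ ($i\in\mathbb Z_2$), and edges $\{i,i+1\}$, $\{i,o_i\}$, $\{o_i,u_i\}$ and $\{u_0,u_1\}$. It is cubic and bipartite of girth $6$ on $14$ vertices, so it is the Fano plane. Adding $1$ to all indices is a duality of order $8$ with $O=\{o_0,o_1,o_2,o_3\}$, and this set contains no edge.
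\end{proof}

\section{Exceptional domestic collineations}\label{sec:general}

From now on $n=2m$ with $m\in\{2,3,4\}$, and $\theta$ is a collineation.

\subsection{Axes}

\begin{lemma}\label{lem:local}
If $0<\delta(x)=2k<n$ then one of the following holds.
\begin{enumerate}
\item One neighbour of $x$ has displacement $2k-2$, and the others have displacement $2k+2$.
\item The element $x$ lies on a doubly infinite path $(x_i)$ with $x_i^\theta=x_{i+2k}$ for all $i$. Its two neighbours on this path have displacement $2k$, and the others have displacement $2k+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x^\pm$ be the neighbour of $x$ on the geodesic to $x^{\theta^{\pm1}}$. For any other neighbour $y$, the walk $y,x,\dots,x^\theta,y^\theta$ is a path, so $\delta(y)=2k+2$. If $x^+=x^-$ then the geodesic from $x$ to $x^\theta$ passes through $x^+$ and $(x^+)^\theta$, which gives~(1). Otherwise the images of this geodesic under the powers of $\theta$ join up without backtracking, which gives~(2).
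\end{proof}

The path in (2) runs repeatedly around a cycle of $\Gamma$, which we call a \emph{$k$-axis}. Distinct axes are disjoint. Let $a_k$ be the total number of points on $k$-axes. The \emph{core} is the union of $T$ and the axes. The lemma has two consequences that we use constantly.
\begin{itemize}
\item[] \emph{Ascent.} If a path leaves the core along an edge not in the core, then $\delta$ increases by $2$ at each step until the path meets $O$.
\item[] \emph{Descent.} From each element outside $O$ there is a unique path to the core, possibly of length zero, along which $\delta$ decreases by $2$ at each step.
\end{itemize}

For the rest of this section $\theta$ is exceptional domestic. Then all neighbours of elements of $O$ have displacement $n-2$, and the edges whose ends have equal displacement are exactly the edges of the core.

For $z\in T$ let $e(z)$ be the number of neighbours of $z$ moved by $\theta$. Call $z$ \emph{deficient} if $e(z)>0$. Note that $e(z)\neq1$, and that opposite fixed elements have the same value of $e$. Let $E_P$ and $E_L$ be the sums of $e$ over the fixed points and the fixed lines, and let $F$ be the number of fixed chambers. Write $[i]=1+s+st+s^2t+\cdots$ and $[i]'=1+t+st+st^2+\cdots$, each with $i$ terms.

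\begin{lemma}\label{lem:count}
There is at least one axis. Moreover, with $c_1=s+t$, $c_2=2st$ and $c_3=st(s+t)$,
\begin{equation}\label{eq:chambers}
(s+1)(t+1)\sum_{i=0}^{m-1}(st)^i=F+[m]E_P+[m]'E_L+\sum_{k=1}^{m-1}c_{m-k}a_k.
\end{equation}
\end{lemma}

\begin{proof}
A geodesic from a point of $O$ to a line of $O$ has odd length. Along each edge $\delta$ changes by $0$ or $\pm2$, so some edge is in the core. This edge is not in $T$, because the geodesic has length less than $2m$ and $T$ is at distance at least $m$ from $O$.

The left side of (\ref{eq:chambers}) counts all chambers. Each chamber outside the core is the last edge of a unique ascent from the core. A point and a line of a $k$-axis therefore account for $2+(t-1)[m-k]+(s-1)[m-k]'=c_{m-k}$ chambers. The terms coming from $T$ arise in the same way.
\end{proof}

\begin{lemma}\label{lem:params}
Suppose that $s\geq t$. Then $(s,t)$ is one of
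\begin{center}
\begin{tabular}{ll}
$(2,2),\ (4,2),\ (3,3),\ (5,3)$ & if $n=4$,\\
$(2,2),\ (8,2),\ (3,3),\ (4,4)$ & if $n=6$,\\
$(4,2),\ (6,3)$ & if $n=8$.
\end{tabular}
\end{center}
If $T$ is empty then $n=4$ and $(s,t)=(5,3)$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:bound} gives $(s-2)(t-2)-2\sqrt{st}\cos(\pi/m)\leq3$. The left side increases with $s$ and with $t$ when $s,t\geq3$. The inequality fails at $(6,3)$ and $(4,4)$ for $n=4$, at $(12,3)$, $(9,4)$ and $(5,5)$ for $n=6$, and at $(8,4)$ for $n=8$. With (F1) this leaves the stated pairs. If $T$ is empty then (\ref{eq:chambers}) reads $1\equiv0$ modulo $\gcd(s,t)$, so $s$ and $t$ are coprime.
\end{proof}

\subsection{Sources}

Let $z\in T$ and let $A$ be a $k$-axis. The function $d(z,\cdot)$ has period $2k$ along $A$. An element not opposite $z$ has at most one neighbour nearer to $z$, so all local maxima of this function equal $n$. We call a local minimum $x$ a \emph{valley} for $z$, of \emph{depth} $n-d(z,x)$. A valley of depth $j$ occupies the $2j$ edges between two consecutive maxima. Therefore
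\begin{equation}\label{eq:period}
\text{the depths of the valleys in one period of $A$ add up to $k$.}
\end{equation}

\begin{defn}
An element $z\in T$ is a \emph{source} of the $k$-axis $A$ if $A$ has a valley of depth $k$ for~$z$.
\end{defn}

\begin{prop}\label{prop:sources}
Sources are deficient. Let $A$ be a $k$-axis, let $z\in T$, and let $n_i$ be the number of sources of $A$ at distance $i$ from $z$.
\begin{enumerate}
\item If $k=1$ then $z$ is a source and $e(z)=2$.
\item If $k=2$ then $2n_0+n_1=2$.
\item If $k=3$ then $3n_0+2n_1+n_2\leq3$, with equality if $z$ is not deficient.
\end{enumerate}
\end{prop}

\begin{proof}
Let $x$ be a valley of depth $j$ for $z$, and let $\gamma$ be the geodesic from $z$ to $x$. Suppose that the initial fixed segment of $\gamma$ has length $h$ and ends at $z'$. The last edge of $\gamma$ is not in the core. By ascent from $z'$ and from $x$, the path $\gamma$ first meets $O$ after $m+h$ steps, and last meets $O$ after $(n-j)-(m-k)=m+k-j$ steps. So $h\leq k-j$, and $h\neq k-j-1$ since $O$ contains no edge. This leaves two possibilities:
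\begin{itemize}
\item[(a)] $h=k-j$, and then $x$ is a valley of depth $k$ for $z'$, so $z'$ is a source;
\item[(b)] $(k,j,h)=(3,1,0)$, and then $z$ is deficient.
\end{itemize}
Taking $j=k$ shows that the geodesic from a source to its valley leaves $T$ immediately. In particular sources are deficient.

Conversely, let $z'$ be a source at distance $h<k$ from $z$. It has one valley $x$ in each period. The geodesic from $z$ to $z'$ lies in $T$. Following it by the geodesic from $z'$ to $x$ gives a path of length $n-k+h<n$ whose last edge is not in $A$. So $x$ is a valley of depth $k-h$ for $z$. Replacing $x$ by $x^\theta$ does not change $z'$. Thus the valleys of type (a) in one period correspond bijectively to the sources at distance less than $k$ from $z$. Now (\ref{eq:period}) gives everything except the claim that $e(z)=2$ in~(1).

For this, take $y\in A$ opposite $z$ and consider the geodesics from $y$ to $z$. The two that start along $A$ pass through valleys, so they end with edges outside $T$. Each of the others ascends to $O$ in $m-1$ steps. It cannot also be in $O$ after $m$ steps, so by ascent from $z$ it ends with an edge in $T$.
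\end{proof}

Part (2) says that the sources of a $2$-axis are pairwise non-adjacent, and that every other fixed element is adjacent to exactly two of them. Suppose that $T$ is a tree, and choose a root. Then an element is a source if and only if none of its children is. So \emph{all $2$-axes have the same set of sources}. We denote this set by $I$, and put $I=\emptyset$ if $a_2=0$. If $a_2>0$ then $I$ contains every leaf. In either case no neighbour of a leaf is in $I$.

Let $v_{kj}(z)$ be the total number of valleys of depth $j$ for $z$ on all $k$-axes, so that $a_k=\sum_jj\,v_{kj}(z)$. Let $o(z)$ be the number of fixed elements opposite $z$.

\begin{lemma}\label{lem:deep}
If $z$ is a fixed point then $\sum_kv_{kk}(z)=e(z)\big(Q-o(z)\big)$, where $Q=sts\cdots$ with $m$ factors. In particular, a deficient element with no fixed opposite is a source of some axis.
\end{lemma}

\begin{proof}
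There are $e(z)Q$ paths of length $m+1$ from $z$ whose first edge is not in $T$. Each is in $O$ after $m$ steps, and so ends at an element of displacement $n-2$. Extend it by descent. The result is either a geodesic of length $n-k$ to a valley on a $k$-axis, or a geodesic of length $n$ to a fixed element. Every valley of depth $k$ on a $k$-axis is reached once, and every fixed element opposite $z$ is reached $e(z)$ times.
\end{proof}

\subsection{The fixed structure}

\begin{lemma}\label{lem:T}\mbox{}
\begin{enumerate}
\item No two deficient elements are at distance $n-1$.
\item If $T$ has an edge then $T$ is a tree. Its diameter is at most $n$ and is not $n-1$.
\item If $T\neq\emptyset$ and $a_1>0$ then, up to duality, $t=2$ and $T$ consists of a line and $s-1$ of its points. Moreover $a_2=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise extend the geodesic between them by an edge outside $T$ at each end, and complete the result to an apartment. By ascent from both ends, the two middle elements of the long arc are in $O$, a contradiction.

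(2) Leaves are deficient, so by (1) and (F3) we need only show that $T$ is not a generalised $n$-gon. Suppose that it is. As $\theta\neq1$, there is a deficient element $z$. A fixed neighbour $u$ of $z$ is at distance $n-1$ from a fixed element opposite $z$, so $u$ is not deficient. Thus $u$ has at least three neighbours in $T$. Any two of them have a common opposite in $T$, so they are all deficient. Since $T$ is connected we may therefore assume, up to duality, that no fixed point is deficient.

Let $p$ be a fixed point and $A$ a $k$-axis. All sources of $A$ are lines. By Proposition~\ref{prop:sources}, $k\neq1$. If $k=2$ then every line through $p$ is a source, having no adjacent source, so $n_1\geq3$ at $p$. If $k=3$ then $2n_1=3$ at $p$. Both are impossible.

(3) Here $e(z)=2$ for all $z\in T$. So $T$ has an edge, and is a tree whose leaves have three neighbours in $\Gamma$. Up to duality some leaf is a point and $t=2$. Then all fixed points are leaves, and $T$ is as stated. If $a_2>0$ then the line has $s-1$ neighbours in $I$, so $s=3$, contrary to Lemma~\ref{lem:params}.
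\end{proof}

\begin{lemma}\label{lem:unique}
Let $t=2$ and $n\in\{4,6\}$. Two exceptional domestic collineations $\theta,\theta'$ with the same fixed structure, of the form given in Theorem~\ref{thm:main}, are equal or mutually inverse.
\end{lemma}

\begin{proof}
Let $p_1,p_2$ be the two points of $L$ other than the $s-1$ points mentioned in the theorem. For a line $X$ opposite $L$, let $y_i$ be the point of $X$ nearest $p_i$. Take $z=L$ if $n=4$ and $z=p_i$ if $n=6$. The geodesic from $z$ to $y_i$ has length $m+1$ and leaves $T$ immediately. We have $o(z)=0$, and $a_1=0$ if $n=6$ because $e(L)=0$. So by the proof of Lemma~\ref{lem:deep}, $y_i$ is a valley on an $(m-1)$-axis. As $t=2$, its neighbours on the axis are the two lines through it that are opposite $L$.

Thus each such $X$ lies on an axis, with neighbours $y_1$ and $y_2$, and these axes depend only on $T$. Fix $X$. After inverting $\theta'$ if necessary, we have $X^{\theta'}=X^\theta$. The actions of $\theta$ and $\theta'$ on the points of $L$, and on the lines through a fixed point of $L$, are also determined by $T$. So $\theta'\theta^{-1}=1$ by (F3).
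\end{proof}

By (F4), the subgraphs of the form given in Theorem~\ref{thm:main} are all conjugate. So when $t=2$, existence and uniqueness will follow once we have determined $T$ and found one example that is conjugate to its inverse.

\section{Exceptional domestic collineations of finite quadrangles}\label{sec:quad}

\begin{prop}
Theorem~\ref{thm:main} holds for $n=4$.
\end{prop}

\begin{proof}
Every axis is a $1$-axis, so Lemmas~\ref{lem:count}, \ref{lem:params} and~\ref{lem:T}(3) give the stated parameters and fixed structures. It remains to prove existence and uniqueness, and to find the order.

\emph{The case $t=2$.} The $27$ lines of the quadrangle with parameters $(4,2)$ can be labelled as follows: a line $L$, ten lines $(i,\pm)$ with $1\leq i\leq5$, and the sixteen vectors $\varepsilon\in\{\pm\}^5$ with an even number of minus signs. The lines $L$, $(i,+)$ and $(i,-)$ pass through a point $p_i$. The vector $\varepsilon$ meets $(i,\varepsilon_i)$, and two vectors meet when they agree in exactly one coordinate. Signed permutations with an even number of sign changes act as collineations. Let
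$$
\varepsilon^\theta=(\varepsilon_2,-\varepsilon_1,-\varepsilon_3,-\varepsilon_4,-\varepsilon_5).
$$
Then $\theta$ has order $4$, and is inverted by the transposition of the first two coordinates. Every vector meets its image, so the lines in $O$ are the four lines $(1,\pm)$ and $(2,\pm)$. The points $p_1$ and $p_2$ are not in $O$. Any other point of these four lines is the intersection of some $\varepsilon$ with $(i,\varepsilon_i)$, where $i\in\{1,2\}$. One of $\varepsilon^{\theta^{\pm1}}$ agrees with $\varepsilon$ in coordinate $i$, and so also passes through this point. Hence the point is not in $O$. Finally $O$ contains a point, because some line has displacement~$2$. So $\theta$ is exceptional domestic.

The $15$ lines fixed by the transposition of the last two coordinates form a subquadrangle with parameters $(2,2)$. Restricting $\theta$ to it gives an example with the same properties. Uniqueness follows from Lemma~\ref{lem:unique}.

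\emph{The case $(s,t)=(5,3)$.} We work in the dual, for which see \cite{Pay,PT}. Its points are the vectors of $V=\mathbb F_4^3$, and its lines are the cosets of the six $1$-spaces in a hyperoval $H$. Its collineations are the maps $x\mapsto\varphi(x)+v$, where $\varphi$ is semilinear and preserves $H$. Modulo scalars these $\varphi$ act faithfully on $H$ as $S_6$, and the linear ones induce $A_6$. They are transitive on the $1$-spaces outside $H$, each of which lies on three secants of $H$.

Let $\theta(x)=\varphi(x)+v$ be exceptional domestic. After conjugating we have $0\in O$, so that $v$ spans a $1$-space $C\notin H$. Each $D\in H$ meets its image $v+\varphi(D)$, so $C\subseteq D+\varphi(D)$. Thus $\varphi$ interchanges the two members of $H$ on each secant through $C$. In particular $\varphi$ preserves $C$ and is not linear. The scalar $\varphi^2$ commutes with $\varphi$, so $\varphi^2=1$. Also $\varphi(v)\neq v$, since otherwise $\theta$ would fix $\omega v$ for $\omega\in\mathbb F_4\setminus\mathbb F_2$. Given $C$, the three choices of $\varphi$ are conjugate under scalars, and the two choices of $v$ are interchanged by $\varphi$. This proves uniqueness.

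Conversely, choose $C$, $\varphi$ and $v$ in this way. Then $\theta^2$ is the translation by $v+\varphi(v)\neq0$, so $\theta$ has order~$4$. Let $V_0\cong\mathbb F_2^3$ be the fixed space of $\varphi$. The difference $x^\theta-x$ ranges over $v+V_0$. The three secants through $C$ are $\varphi$-invariant and so cover $V_0$. On each of them, the two $1$-spaces not spanned by vectors of $V_0$ are those in $H$. Hence $v+w$ spans a member of $H$ for every $w\in V_0\setminus C$. So if $x\in O$ then $x^\theta-x\in C$, and every line through $x$ meets its image. Finally $0\in O$, and $O$ contains a line because some point has displacement~$2$.
\end{proof}

\section{Exceptional domestic collineations of finite hexagons}\label{sec:hex}

\begin{prop}
If a hexagon admits an exceptional domestic collineation, then the parameters and the fixed structure are as in Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
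By Lemma~\ref{lem:params}, $T\neq\emptyset$. Suppose that $a_1>0$, so that Lemma~\ref{lem:T}(3) applies. Lemma~\ref{lem:deep}, used at a point and at the line, gives $a_1=2s^2t=2st^2$. So $s=t=2$ and $a_1=16$, and (\ref{eq:chambers}) reads $189=1+14+14+128$, which is false. Hence all axes are $2$-axes.

Suppose that $T$ has no edge, say $T$ consists of points. Each is a source of every axis. So Lemma~\ref{lem:deep} gives $a_2=2(t+1)\rho$, where $\rho=s^2t+1-|T|$ and $0<\rho\leq s^2t$. Then (\ref{eq:chambers}) becomes
$$
(s+2t-st-1)\rho=s^2t(t-s).
$$
This gives $\rho=0$ if $s=t$, $\rho=192$ if $(s,t)=(2,8)$, and $\rho=768/5$ if $(s,t)=(8,2)$. None of these is possible.

So $T$ is a tree with an edge. Only leaves can have opposites in $T$, so by Lemma~\ref{lem:deep} the set $I$ consists of all deficient elements. Let $\ell,u,w,y,\dots$ be a longest path in $T$, of length $D$. Since $u\notin I$, all neighbours of $u$ are fixed and exactly two are in $I$. All of them other than $w$ are leaves. So $u$ has three neighbours and $w\notin I$. Up to duality $u$ is a point and $t=2$, and then $s\in\{2,8\}$.

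The line $w$ has exactly two points in $I$, and we choose one different from $y$. It is not adjacent to a leaf, so by the maximality of the path it is a leaf. The far end of the path is thus at distances $D$ and $D-1$ from two leaves. Lemma~\ref{lem:T}(1) now gives $D\leq4$, so $T$ lies within distance $2$ of $w$. The two points of $w$ in $I$ are leaves, and the other $s-1$ points are not deficient. This is the stated structure, with $L=w$.
\end{proof}

\begin{prop}
A hexagon with parameters $(2,2)$ or $(8,2)$ admits an exceptional domestic collineation. It has order $4$ and is unique up to conjugation.
\end{prop}

\begin{proof}
By (F4) we may take $\Gamma$ to be the split Cayley hexagon or the twisted triality hexagon. For each line $M$ there is then a unique collineation fixing exactly the elements within distance $3$ of $M$. It is a long root elation, of order $2$ (see \cite{VM}, or \cite[\S2.1]{PVM} for the dual statement).

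Choose points $p_1\neq p_2$ on a line $L$. Let $g,g'$ be the involutions belonging to the other two lines through $p_1$, and define $h,h'$ similarly for $p_2$. Conjugation by $g$ or $g'$ interchanges $h$ and $h'$, and vice versa. Therefore
$$
\theta:=gh=hg'=g'h'=h'g.
$$
So $\theta^2=gg'$ is a product of two distinct commuting involutions. Hence $\theta$ has order $4$, and it is inverted by $g$. It fixes every point of $L$. It moves two lines through each of $p_1,p_2$, and fixes all other lines meeting $L$.

Let $X$ be a line opposite $L$, and let $y_i$ be its point nearest $p_i$. Some $g^*\in\{g,g'\}$ fixes $y_1$, some $h^*\in\{h,h'\}$ fixes $y_2$, and both move $X$. Since $g^*h^*=\theta^{\pm1}$, we have
$$
\delta(X)=d(X^{g^*},X^{h^*})=4,\qquad\delta(y_1)=d(y_1,y_1^{h^*})\leq4,
$$
and likewise $\delta(y_2)\leq4$. The first equation shows that $X\notin O$, and that $O$ contains a point of $X$. Lines meeting a fixed line are not in $O$ either. By ascent, the lines in $O$ are therefore exactly those at distance $4$ from $L$ and at distance $3$ from $p_1$ or $p_2$. A point on such a line is either collinear with $p_i$, or is $y_i$ for some $X$. In neither case is it in $O$. So $\theta$ is exceptional domestic, and uniqueness follows from Lemma~\ref{lem:unique}.
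\end{proof}

\section{Exceptional domestic collineations of finite octagons}\label{sec:oct}

Suppose that $\theta$ is an exceptional domestic collineation of an octagon. By Lemma~\ref{lem:params}, $T\neq\emptyset$ and $\{s,t\}$ is $\{2,4\}$ or $\{3,6\}$. We derive a contradiction, which completes the proof of Theorem~\ref{thm:main}. Put $S=s^2t^2$. For $z\in T$ let $e_i(z)$ be the sum of $e(z')$ over the fixed elements $z'$ at distance $i$ from $z$.

\begin{lemma}\label{lem:no1}
There are no $1$-axes.
\end{lemma}

\begin{proof}
Otherwise, by the dual of Lemma~\ref{lem:T}(3), we may assume that $(s,t)=(2,4)$, that $T$ consists of a point and three lines through it, and that $a_2=0$. Then (\ref{eq:chambers}) reads $8775=3+27\cdot2+45\cdot6+48a_1+6a_3$, so $a_3+8a_1=1408$. But Proposition~\ref{prop:cong} gives $a_3+8a_1\equiv528\pmod{120}$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:oct}
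Let $z$ be a fixed point with no fixed element at distance $6$ or $7$. Write $e_i=e_i(z)$, $v_{kj}=v_{kj}(z)$ and $g=e_0(S-o(z))$. Then
\begin{align}
a_2+a_3+tv_{21}&=(st-2t+3)g+S(2e_1+e_2),\label{eq:id}\\
S(e_1-e_2)&\leq(s-2)tg+v_{22}.\label{eq:ineq}
\end{align}
\end{lemma}

\begin{proof}
Call an element an \emph{exit} if its distance from $z$ is less than $8$ and its predecessor on the geodesic from $z$ is in $O$. Exits have displacement $6$. By ascent there are $Se_0$ exits at distance $5$ and $Se_1$ exits at distance $6$. The points of $O$ at distance $6$ are reached either by ascent from a fixed point at distance $2$, or through an exit at distance $5$. Such an exit leads to $s-2$ of them if it is on a $3$-axis, and to $s-1$ otherwise. So the number of exits at distance $7$ is
$$
t\big(s^2te_2+(s-1)Se_0-v_{33}\big).
$$

We count the exits again according to where they descend. The first step of a descent from an exit moves away from $z$.
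\begin{itemize}
\item The exits on $3$-axes are the valleys. There are $v_{33}$, $v_{32}$, $v_{31}$ of them at distances $5$, $6$, $7$.
\item An exit descending to a $2$-axis is either the predecessor of a valley, or one of the $t-1$ lines off the axis through one of the $v_{22}+v_{21}$ axis points opposite $z$. This gives $v_{22}$, $v_{21}$, $(t-1)(v_{22}+v_{21})$ exits at distances $5$, $6$, $7$.
\item An exit descending to $T$ reaches a fixed element $z'$ at distance at least $6$ from $z$, and so opposite $z$. Ascending from $z'$, we find $e_0$ exits at distance $5$, none at distance $6$, and $e_0(s-1)t$ at distance $7$.
\end{itemize}
Comparing the two counts gives $v_{33}+v_{22}=g$ and $v_{32}+v_{21}=Se_1$, and then
$$
v_{31}=Se_2+(s-2)tg+v_{22}-(t-1)v_{21}.
$$
Substituting into $a_2+a_3=2v_{22}+v_{21}+3v_{33}+2v_{32}+v_{31}$ yields (\ref{eq:id}). By (\ref{eq:period}), a period of a $3$-axis containing a valley of depth $2$ also contains one of depth $1$. So $v_{32}\leq v_{31}$, which yields (\ref{eq:ineq}).
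\end{proof}

\begin{lemma}\label{lem:edge}
The graph $T$ is a tree of diameter at least $1$ and at most $6$.
\end{lemma}

\begin{proof}
Suppose that $T$ has no edge, say $T$ consists of points. Put $\rho=S+1-|T|\leq S$. Each fixed point is a source of every $2$-axis, so $v_{21}=0$. Now (\ref{eq:id}) and (\ref{eq:chambers}) read
$$
a_2+a_3=(st-2t+3)(t+1)\rho,\qquad 2sta_2+(s+t)a_3=(s+1)(t+1)(st+1)\rho.
$$
So $\rho>0$, and
$$
(2st-s-t)a_2=-(t^2-1)(st-2s-2t+1)\rho.
$$
The right side is negative if $\{s,t\}=\{3,6\}$. If $(s,t)=(2,4)$ then $a_3=21\rho/2$, and Proposition~\ref{prop:cong} with $f=65-\rho$ and $E_P=5f$ shows that $80$ divides $\rho$. If $(s,t)=(4,2)$ then $a_3=201\rho/10$. In the dual octagon $f=E_P=0$ and $E_L=3(65-\rho)$, and the same proposition shows that $400$ divides $\rho$. Both conclusions contradict $0<\rho\leq64$.

By Lemma~\ref{lem:T} it remains to exclude a tree of diameter $8$. Root it at its centre, and let $\ell,u,w,y,\dots$ be a longest path. The children of $w$ are at distance $7$ from the far end, so they are not deficient. Each therefore has at least two children, all leaves. If $a_2>0$ then no child of $w$ is in $I$, so $w\in I$, and $u$ has at least three neighbours in $I$. Hence all axes are $3$-axes.

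Take any axis. At each child of $w$ we have $2n_1+n_2=3$, and the only possible source at distance $2$ is $y$. So $y$ is a source and $n_1=1$. By Proposition~\ref{prop:sources}(3), $w$ is not a source, and so each child of $w$ carries a leaf that is a source. The same proposition, applied at $w$, now shows that $w$ has only one child. Thus $w$ is deficient, has no fixed opposite, and is a source of no axis. This contradicts Lemma~\ref{lem:deep}.
\end{proof}

We now choose the duality so that $t=2s$. Put $X=a_2/S$ and $Y=(a_2+a_3)/S$. For $z\in T$ let $q_z+1$ be the number of neighbours of $z$ in $\Gamma$, and define
$$
R(z)=(st-2q_z+3)e_0(z)+2e_1(z)+e_2(z).
$$
We have $v_{21}(z)=0$ for $z\in I$, while $v_{21}(z)=a_2$ and $v_{22}(z)=0$ for $z\notin I$. So if all of $T$ is within distance $5$ of $z$, then (\ref{eq:id}) and its dual give
\begin{equation}\label{eq:R}
R(z)=\begin{cases}Y&\text{if }z\in I,\\ Y+q_zX&\text{if }z\notin I.\end{cases}
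\end{equation}
We apply Lemma~\ref{lem:oct} only at such elements.

\begin{prop}
The parameters are not $(2,4)$.
\end{prop}

\begin{proof}
A fixed line is either a leaf, with $e=2$, or is not deficient. By (\ref{eq:ineq}) and its dual,
\begin{equation}\label{eq:star}
e_1(z)\leq e_2(z)\quad\text{if $z\notin I$ is a point or a non-deficient line.}
\end{equation}
If $T$ has diameter $1$ or $2$, this fails at the fixed point or at the centre, respectively. So let $\ell,u,w,y,\dots$ be a longest path, of length at least $3$. If $u$ is a line then $e_1(u)\geq8$, so by (\ref{eq:star}) the other four lines through $w$ are leaves of $T$. Then $T$ has diameter $3$ and we can reverse the path. So we may assume that $u$ is a point.

The line $w$ is not deficient. Let $u'$ be its point other than $u$ and $y$. All fixed lines through $u$ or $u'$ other than $w$ are leaves. Let their numbers be $r\geq1$ and $r'\geq0$, so that $e(u)=4-r$ and $e(u')=4-r'$. Then
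$$
R(u)=16+r-r'+e(y),\qquad R(u')=16+r'-r+e(y),\qquad R(w)=16+2e(y)+e_1(y).
$$
Since $u,w\notin I$, equation (\ref{eq:R}) gives $R(u)+R(u')\geq2Y+4X=2R(w)$. Hence $e(y)=e_1(y)=0$. Now $w$ has at most one neighbour in $I$, so $a_2=0$ and $I=\emptyset$. Applying (\ref{eq:star}) at $u$, $u'$ and $w$ gives
$$
2r\leq4-r',\qquad2r'\leq4-r,\qquad8-r-r'\leq2r+2r'.
$$
Together these force $3(r+r')=8$, which is absurd.
\end{proof}

\begin{prop}
The parameters are not $(3,6)$.
\end{prop}

\begin{proof}
Here $R=9e_0+2e_1+e_2$ on points and $R=15e_0+2e_1+e_2$ on lines. Choose a root $y$ with all of $T$ within distance $3$. We can take $y$ to be a point unless $T$ has diameter $6$ and its centre is a line.

Let $w$ be a child of $y$ with $b$ children, and let $u$ be a child of $w$ with $r$ children. Then
\begin{equation}\label{eq:Ru}
R(u)=c-2r+2e(w)+e_1(w),
\end{equation}
where $c=48$ if $u$ is a point and $c=42$ if $u$ is a line. If $r\geq1$ then $u\notin I$, so by (\ref{eq:R}) no sibling of $u$ has a larger value of $R$. Hence all children of $w$ have the same $r$. We say that $w$ has \emph{type} $(b,r)$, and give leaves the type $(0,0)$.

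\emph{Case 1: $T$ has diameter $6$ and $y$ is a line.} Choose $w$ with $r\geq1$. No child of $w$ is in $I$, so $R(w)=Y\leq R(u)$. But $e(w)=6-b$, $e_1(w)\geq b(3-r)$ and $e_2(w)\geq6br$, and so
$$
R(w)-R(u)=7e(w)+e_1(w)+e_2(w)-42+2r\geq b(5r-4)+2r>0.
$$

From now on $y$ is a point, and we write $e_i=e_i(y)$. A line $w$ of type $(b,r)$ has $e(w)=3-b$, so $b\in\{0,1,3\}$. It contributes $3-b$ to $e_1$ and $b(6-r)$ to $e_2$. We have
\begin{equation}\label{eq:three}
R(w)=42+b(r-2)+2e_0+e_1,\qquad R(u)=54+4b-(b+2)r+e_0.
\end{equation}

\emph{Case 2: $y$ is a point and $a_2>0$.} A line with $b\geq1$ and $r=0$ is not in $I$, and so has exactly two neighbours in $I$. This requires $b=1$ and $y\in I$. Every other fixed line through $y$ is in $I$, and so is deficient. If it is not a leaf then $b=1$, and $r=1$ because its child has $r+1$ neighbours in $I$.

If $y\in I$, then all fixed lines through $y$ have type $(1,0)$. This gives $R(w)=54<63\leq R(y)$, contrary to (\ref{eq:R}). If $y\notin I$, then there are exactly two fixed lines through $y$. They have equal values of $R$, so they have the same type. If they are leaves then $R(y)=57<58=R(w)$. If they have type $(1,1)$ then $R(y)=63\neq60=R(u)$. Both contradict (\ref{eq:R}).

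\emph{Case 3: $y$ is a point and $a_2=0$.} Now $R$ takes the same value at $y$, $w$ and $u$. By (\ref{eq:three}),
\begin{align}
7e_0+e_1+e_2&=42+b(r-2)&&\text{for every type $(b,r)$ present,}\label{eq:A}\\
e_0+e_1&=12+6b-2(b+1)r&&\text{if also }b>0.\label{eq:B}
\end{align}
Types $(1,r)$ and $(3,r')$ cannot both occur, since the equations would give $r=-1$. So the fixed lines through $y$ consist of $i$ leaves and $j$ lines of a single type $(b,r)$ with $b\in\{1,3\}$, where $1\leq i+j\leq7$. The left sides of (\ref{eq:A}) and (\ref{eq:B}) are
$$
49-4i+j\big(b(5-r)-4\big)\qquad\text{and}\qquad7+2i+j(2-b).
$$
If $i>0$ then the first of these is $42$, so $j>0$ and $r=2$. Adding twice (\ref{eq:B}) to (\ref{eq:A}) then gives $b(4-j)=5$, which is impossible. If $i=0$ then (\ref{eq:B}) leaves $(b,r,j)=(1,1,7)$, $(1,2,3)$ or $(3,3,1)$. Equation (\ref{eq:A}) then reads $49=41$, $46=42$ or $51=45$. This is the final contradiction.
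\end{proof}

\appendix
\section{Eigenvalue techniques}\label{app}

The two results below depend only on (F2) and on Lemma~\ref{lem:local} with its immediate consequences.

\begin{prop}\label{prop:bound}
If a finite thick generalised $2m$-gon with $m\geq2$ admits an exceptional domestic collineation, then $(s-1)(t-1)\leq s+t+2\sqrt{st}\cos(\pi/m)$.
\end{prop}

\begin{proof}
Put $\lambda=(s-1)(t-1)$, and define a symmetric form on the real functions on points by
$$
B(\phi,\psi)=\langle N^{\mathsf T}\phi,N^{\mathsf T}\psi\rangle-\lambda\langle\phi,\psi\rangle.
$$
By (F2) and the minimax principle, it suffices to find a plane on which $B$ is positive semidefinite. Let $\nu(x)$ be the number of neighbours of $x$ in $O$. Let $\phi$ be the indicator function of the points in $O$, and let $\psi$ be the restriction of $\nu$ to points. These functions are nonzero and have disjoint supports. Put $a=a_{m-1}$.

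For a line $L$ we have $(N^{\mathsf T}\phi)(L)=\nu(L)\in\{0,s-1,s\}$, and the value $s-1$ occurs on the $a$ lines of the $(m-1)$-axes. Also $(t+1)\|\phi\|^2=\sum_L\nu(L)$. Hence
$$
B(\phi,\phi)=\sum_L\nu(L)\Big(\nu(L)-\frac{\lambda}{t+1}\Big)\geq\frac{2a(s-1)^2}{t+1}.
$$

On the lines in $O$, the function $N^{\mathsf T}\psi$ is at least $(s+1)(t-1)$ and has sum $\|\psi\|^2$. On the lines of the $(m-1)$-axes it equals $2(t-1)$. Since $\|\psi\|^2\geq a(t-1)^2$, we obtain
$$
B(\psi,\psi)\geq2(t-1)\|\psi\|^2+4a(t-1)^2\geq2a(t-1)^2(t+1).
$$

Finally, $B(\phi,\psi)$ is the sum of $\nu(p)\nu(L)$ over all chambers $\{p,L\}$. Only the $2a$ edges of the $(m-1)$-axes contribute, so $B(\phi,\psi)=2a(s-1)(t-1)$. Thus $B(\phi,\psi)^2\leq B(\phi,\phi)B(\psi,\psi)$, and $B$ is positive semidefinite on the span of $\phi$ and $\psi$.
\end{proof}

\begin{prop}\label{prop:cong}
If a collineation of an octagon with parameters $(2,4)$ fixes exactly $f$ points, then
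$$
a_3+8a_1\equiv585+5f+2E_P-11E_L\pmod{120}.
$$
\end{prop}

\begin{proof}
Let $K$ be the space of functions on points that sum to zero on every line, and let $M$ be the matrix with entries $M_{pp'}=(-1/2)^{d(p,p')/2}$. The columns of $M$ lie in $K$. If $\phi\in K$ then summing over lines shows that the sums of $\phi$ over the points at distances $0,2,4,6,8$ from $p$ are $1,-5,20,-80,64$ times $\phi(p)$. So $M\phi=\frac{45}{2}\phi$, and $\frac2{45}M$ is a projection onto $K$.

Let $d_i$ be the number of points of displacement $2i$, so that $\sum_id_i=1755$. The trace of $\theta$ on $K$ is
$$
\frac2{45}\sum_{i=0}^4\Big(-\frac12\Big)^id_i=\frac{585+5d_0-3d_1+d_2-d_3}{120}.
$$
This rational number is a sum of roots of unity, and so is an integer. The result follows on substituting the values given by ascent from the core:
$$
d_0=f,\qquad d_1=E_L+a_1,\qquad d_2=2E_P+a_1+a_2,\qquad d_3=8E_L+6a_1+a_2+a_3.\qedhere
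$$
\end{proof}

\end{document}
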